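\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{redr}{Reduction Rule}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\oct}{{\sc Odd Cycle Transversal}}
\newcommand{\problemdefn}[3]{\begin{center}\framebox{\begin{minipage}{5.3in}
{\sc #1}\\ \emph{Input}: #2\\ \emph{Output}: #3\end{minipage}}\end{center}}

\title{Subcubic Algebraic Compression of Terminal Cuts\\ and Odd Cycle Transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matroid method of Kratsch and Wahlstr\"om stores the minimum cuts between subsets of $t$ terminals in a matrix of $\tilde{\cO}(t^3)$ bits. We show that, for the purpose of compression, this matrix can be replaced by a nondeterministic circuit of size $\tilde{\cO}(t^{5/2})$, in every directed graph. As a result, {\sc Odd Cycle Transversal} has a randomized kernel of total size $\tilde{\cO}(k^{5/2})$, and so does {\sc Vertex Cover} parameterized by the size of an odd cycle transversal. The known lower bound on the exponent is $2$. The proof labels the vertices by subspaces over a small field. Arcs along which the dimension changes a lot can be sparsified, and the remaining arcs can be checked by short linear codes.
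\end{abstract}

\section{Introduction}

A {\em compression} of a parameterized problem is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance of some fixed problem, of size bounded by a function of $k$. It is a {\em kernel} if the two problems coincide. In this case the new parameter must also be bounded by a function of $k$, but it may exceed $k$. Once a polynomial bound is known, the natural question is how small its exponent can be. For {\sc Vertex Cover} the answer is $2$: there is a kernel with $\cO(k^2)$ edges, and no deterministic compression has size $\cO(k^{2-\epsilon})$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{DvM}.

Much less is known for the problems whose compressions rely on matroids. The central example is \oct, which asks whether a graph can be made bipartite by deleting at most $k$ vertices. Kratsch and Wahlstr\"om~\cite{KW14} gave a randomized compression of size $\tilde{\cO}(k^{4.5})$.\footnote{The notation $\tilde{\cO}$ suppresses polylogarithmic factors in the parameter.} They later obtained kernels for {\sc Vertex Cover Above LP} and related problems by means of representative sets~\cite{KW20}. Meesum, Panolan, Saurabh and Zehavi~\cite{MPSZ} turned the geometric methods of Lov\'asz~\cite{Lov} into a compression of {\sc Vertex Cover Above LP}, and hence of \oct, of size $\tilde{\cO}(k^7)$. Recently, Koana and Kumabe~\cite{KK} found a deterministic kernel for \oct{} with $\cO(k^{12})$ vertices and edges.

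The smallest bound that comes out of these methods is $\tilde{\cO}(k^3)$ bits. One first shrinks the graph using~\cite{KW20}, then approximates the solution again to get $t=\tilde{\cO}(k)$ terminals, and finally stores the gammoid on the terminals as in~\cite{KW14}. The matrix has $\cO(t^2)$ entries. Each entry needs about $t$ bits, because exponentially many minors must be kept nonzero and a single vanishing minor can create a false solution. To our knowledge, no subcubic bound has been published. The lower bound of~\cite{DvM}, which carries over to \oct, is quadratic.

\medskip
\noindent{\bf Our Results and Methods.} We go below the cubic bound.

\begin{theorem}\label{thm:main}
For every $0<\varepsilon\le 1/2$, each of the following problems has a randomized kernel of total size $\tilde{\cO}(k^{5/2}\log(1/\varepsilon))$ and error probability at most $\varepsilon$:
\begin{enumerate}
\item \oct, parameterized by the solution size $k$;
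\item {\sc Vertex Cover}, parameterized by the size $k$ of a given odd cycle transversal.
\end{enumerate}
\end{theorem}

Both parts follow from a statement about arbitrary digraphs. Let $\kappa_G(A,B)$ be the least number of vertices that meet all paths from $A$ to $B$ in $G$. We say that a Boolean circuit {\em accepts} an input if it outputs $1$ for some setting of its auxiliary inputs.

\begin{theorem}\label{thm:circuit}
Given a digraph $G$, a set $Z$ of $t\geq 2$ terminals and $\delta>0$, one can compute, in randomized time polynomial in $|V(G)|$ and $\log(1/\delta)$, a circuit $\Gamma$ of size $\cO(t^{5/2}\log^3t)$ whose inputs are sets $A,B\subseteq Z$ and an integer $0\le c\le t$, such that the following hold.
\begin{enumerate}
\item With probability at least $1-\delta$, every accepted triple $(A,B,c)$ satisfies $\kappa_G(A,B)\le c$.
\item Each fixed triple with $\kappa_G(A,B)\le c$ is accepted with probability at least $4/5$.
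\end{enumerate}
\end{theorem}

The two guarantees are what a compression needs: it must exclude all false solutions, but it has to keep only one true solution. Our circuit guesses a cut explicitly and uses linear algebra only to check that no arc crosses it. This check is sound for any outcome of the random choices in it, so it can use a field of polynomial size.

Several ingredients have predecessors. The representation of linkages by an inverse matrix and the use of closest cuts are as in~\cite{KW14,KW20}. Choosing a basis among tensor products is the representative-set argument of Lov\'asz~\cite{Lov} and Marx~\cite{Marx}. Sheng and Xiao~\cite{SX} assign subspaces to vertices, and use non-commutative rank, in their kernel for {\sc Edge Multiway Cut}; their labeling and its use differ from ours. Our first step leaves $\cO(t^2)$ vertices, a bound that He, Li and Wahlstr\"om~\cite{HLW} obtained for acyclic digraphs. The ball growing in Lemma~\ref{lem:balls} is due to Awerbuch~\cite{Awe}.

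\section{Preliminaries}

Digraphs have no loops or parallel arcs. Paths may consist of a single vertex, and disjoint paths share no vertex. By Menger's theorem, $\kappa_G(A,B)$ is the maximum number of disjoint paths from $A$ to $B$. We say that $A$ is {\em linked onto} $X$ if $\kappa_G(A,X)=|X|$.

\subsection{Closed Pairs}

\begin{definition}
A pair $(L,C)$ of disjoint vertex sets is {\em closed for $A$} if $A\subseteq L\cup C$ and every arc with tail in $L$ has its head in $L\cup C$. It is {\em tight for $A$} if, in addition, $A$ is linked onto $C\cup\{u\}$ for every $u\in L$.
\end{definition}

A path that starts in $A$ stays in $L$ until it meets $C$. Hence $\kappa_G(A,B)$ is the minimum of $|C|$ over the closed pairs for $A$ with $L\cap B=\emptyset$.

\begin{lemma}\label{lem:tight}
For all $A$ and $B$, there is a tight pair $(L,C)$ for $A$ with $L\cap B=\emptyset$ and $|C|=\kappa_G(A,B)$.
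\end{lemma}
\begin{proof}
Among the minimum sets $C$ meeting all paths from $A$ to $B$, choose one for which the set $L$ of vertices reachable from $A\setminus C$ in $G-C$ is smallest. Let $u\in L$, and suppose that a set $C'$ with $|C'|\le|C|$ meets all paths from $A$ to $C\cup\{u\}$. Then $C'$ meets all paths from $A$ to $B$. The set reachable from $A\setminus C'$ in $G-C'$ avoids $C\cup\{u\}$, so it lies in $L\setminus\{u\}$. This contradicts the choice of $C$.
\end{proof}

\subsection{Linear Algebra}

Let $G$ have vertex set $V$, with $|V|=n$. A {\em weighting} is a $V\times V$ matrix $W$ over a field such that $W[v,u]=0$ unless $uv$ is an arc. If $I-W$ is invertible, we write $P=(I-W)^{-1}$. Then $x=P\alpha$ is the solution of
\begin{equation}\label{eq:signal}
x_v=\alpha_v+\sum_{uv\in E(G)}W[v,u]\,x_u\qquad(v\in V).
\end{equation}
A square submatrix of $I-W$ is {\em admissible} if its determinant is a nonzero polynomial in the arc weights. This polynomial has degree at most $n$. Principal submatrices are admissible, since their determinants have constant term $1$.

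\begin{lemma}\label{lem:signal}
\begin{enumerate}
\item If $A'$ is linked onto $X$ and $|A'|=|X|$, then $(I-W)[V\setminus A',V\setminus X]$ is admissible. If this matrix and $I-W$ are nonsingular, then so is $P[X,A']$.
\item Let $(L,C)$ be tight for $A$, and let the field have more than $n$ elements. There is a list of at most $n+2$ admissible submatrices with the following property. If all of them are nonsingular, then $P$ exists, and there is a vector $\alpha$ supported in $A$ such that the support of $P\alpha$ is exactly $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, fix the disjoint paths. Match each row that lies on a path to its predecessor, and every other row to itself. This gives a monomial of the determinant that no other matching produces. The claim about $P[X,A']$ is Jacobi's identity for complementary minors.

For the second part, let $T=V\setminus(L\cup C)$. The list consists of $I-W$, its principal submatrix on $T$ and, for each $u\in L$, a matrix from the first part with $A'\subseteq A$ and $X=C\cup\{u\}$. Consider the space of vectors $\alpha$ supported in $A$ for which $x=P\alpha$ vanishes on $C$. For $u\in L$, the rows of $P[C\cup\{u\},A]$ are independent, so $x_u$ is not identically zero on this space. At most $n$ hyperplanes cannot cover the space, and thus some $\alpha$ gives $x_u\ne0$ for all $u\in L$. Finally, $A\cap T=\emptyset$ and no arc goes from $L$ to $T$. So \eqref{eq:signal} gives $(I-W)[T,T]\,x_T=0$, and $x$ vanishes on $T$.
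\end{proof}

For a space $\mathcal B$ of linear maps and a subspace $U$ of their domain, $\mathcal B(U)$ denotes the sum of the images of $U$. The next result is stated in~\cite{IQS} for square matrices. Padding with zero rows or columns gives the general case.

\begin{proposition}[Ivanyos, Qiao and Subrahmanyam~\cite{IQS}]\label{prop:iqs}
Given matrices spanning a space $\mathcal B$ over a finite field, a subspace $U$ that maximizes $\dim U-\dim\mathcal B(U)$ can be computed in polynomial time.
\end{proposition}

\section{Compression}

We prove Theorem~\ref{thm:circuit} in three steps. Throughout, $r=\lceil\sqrt t\,\rceil$.
\begin{enumerate}
\item We label each vertex $v$ by two subspaces $R_v\subseteq Y_v$ of a $t$-dimensional space, so that $R_v\subseteq Y_u$ for every arc $uv$. The labeling lets us keep only $\cO(t^2)$ vertices (Section~\ref{sec:label}).
\item An arc $uv$ is {\em long} if $\dim Y_u-\dim R_v\ge r$. We delete all but $\cO(t^3/r)$ long arcs (Section~\ref{sec:long}).
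\item The other arcs are {\em short}. We replace them by a test of size $\tilde{\cO}(t^2r)$ (Section~\ref{sec:short}).
\end{enumerate}
Section~\ref{sec:kernels} combines the steps and derives Theorem~\ref{thm:main}.

\subsection{Subspace Labelings}\label{sec:label}

\begin{definition}
A {\em labeling} of $(G,Z)$ over $\F$ assigns to each vertex $v$ a linear functional $a_v$ on $\F^Z$ and subspaces $R_v\subseteq Y_v\subseteq\ker a_v$, such that
\begin{enumerate}
\item $R_v\subseteq Y_u$ for every arc $uv$, and
\item $\sum_v d_v\le t^2$, where $d_v=\dim Y_v-\dim R_v$.
\end{enumerate}
Its {\em core} is $V_0=Z\cup\{v:d_v\geq1\}$. A {\em certificate} for $A,B\subseteq Z$ consists of a closed pair $(L,C)$ for $A$ and a vector $\alpha\in\F^Z$ such that
\begin{enumerate}
\item $L\cap B=\emptyset$, $|C|=\kappa_G(A,B)$ and $C\subseteq V_0$, and
\item $a_v(\alpha)\ne0$ for all $v\in L$, and $\alpha\in Y_v$ for all $v\notin L$.
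\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:label}
Let $n=|V(G)|$, and let $p$ be a prime with $100n^2\le p\le200n^2$. A labeling over $\F_p$ can be computed in randomized polynomial time, such that each fixed pair $A,B\subseteq Z$ has a certificate with probability at least $0.97$.
\end{lemma}
\begin{proof}
Choose the arc weights uniformly in $\F_p$. If $I-W$ is singular, return the labeling in which everything is zero. Otherwise, let $a_v(\alpha)=(P\alpha)_v$, where $\alpha\in\F_p^Z$ is extended by zeros.

\smallskip\noindent{\em The subspaces.}
We use one index for each vertex $v$, and one extra index $z^+$ for each terminal $z$. Let $N_v$ consist of $v$ and its in-neighbors, and let $N_{z^+}=\{z\}$. For an index $i$, put $D_i=\bigcap_{u\in N_i}\ker a_u$. For any choice of subspaces $R_i\subseteq D_i$, define
\[
Y_u=\sum_{i\,:\,u\in N_i}R_i,\qquad \varphi=\sum_i\dim R_i-\sum_{u\in V}\dim Y_u .
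\]
We choose the $R_i$ to maximize $\varphi$ and, subject to this, to maximize $\sum_i\dim R_i$. The inclusions required of a labeling hold by definition. Since the all-zero choice has $\varphi=0$, we have $\sum_vd_v\le\sum_z\dim R_{z^+}\le t^2$.

To compute this choice, let $M=(n+t)t+1$. Take as domain the direct sum of $M+1$ copies of each $D_i$. Take as codomain the direct sum of $M$ copies of $\F_p^Z$ for each vertex $u$. Let $\mathcal B$ be spanned by the maps that include one copy of $D_i$ into one copy belonging to a vertex $u\in N_i$, and are zero on the other summands. Given a subspace $U$ of the domain, let $R_i$ be the sum of its projections to the copies of $D_i$. Then $\mathcal B(U)=\bigoplus_uY_u^M$ and $U\subseteq\bigoplus_iR_i^{M+1}$. Therefore
\[
\dim U-\dim\mathcal B(U)\le M\varphi+\sum_i\dim R_i,
\]
with equality when $U=\bigoplus_iR_i^{M+1}$. As $M>\sum_i\dim D_i$, Proposition~\ref{prop:iqs} yields the desired subspaces.

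\smallskip\noindent{\em The certificate.}
Fix $A,B$, and take $(L,C)$ from Lemma~\ref{lem:tight}. By Lemma~\ref{lem:signal} and the Schwartz--Zippel lemma, with probability at least $1-n(n+2)/p\ge0.97$ there is a vector $\alpha$ with $\{v:a_v(\alpha)\ne0\}=L$. Let $J=\{i:N_i\cap L=\emptyset\}$. Then $\alpha\in D_i$ for all $i\in J$. Note that $J$ contains every vertex outside $L\cup C$, and also $b^+$ for every $b\in B$.

Take $|C|$ disjoint paths from $A$ to $B$. Each meets $C$ exactly once, and we call its part from that vertex onwards its {\em tail}. A tail avoids $L$, since otherwise it would end in $L\cap B$. Define $\sigma:V\setminus L\to J$ as follows. A vertex on a tail is sent to its successor, except that the last vertex $b$ is sent to $b^+$. Every other vertex is sent to itself. The map $\sigma$ is injective, and $u\in N_{\sigma(u)}$ for all $u\notin L$.

Now add $\alpha$ to $R_i$ for every $i\in J$. If this enlarges $Y_u$, then $u\notin L$ and $\alpha$ was not in $Y_u\supseteq R_{\sigma(u)}$, so it also enlarges $R_{\sigma(u)}$. Thus $\varphi$ does not decrease. By the choice of the $R_i$, no space is enlarged at all. Hence $\alpha\in R_{\sigma(u)}\subseteq Y_u$ for all $u\notin L$.

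Finally, a vertex $v\in C\setminus Z$ has a predecessor in $L$ on its path. So $\alpha\notin D_v$, which gives $\alpha\in Y_v\setminus R_v$ and $d_v\ge1$.
\end{proof}

\begin{redr}[Bypassing]\label{rr:bypass}
Replace $G$ by the digraph $H$ on $V_0$ that has an arc $uv$ whenever $u\ne v$ and $G$ has a path from $u$ to $v$ with no internal vertex in $V_0$. Restrict the labeling to $V_0$.
\end{redr}

\begin{lemma}\label{lem:bypass}
The digraph $H$ has at most $t^2+t$ vertices, the restriction is a labeling of $(H,Z)$, and $\kappa_H(A,B)\ge\kappa_G(A,B)$ for all $A,B\subseteq Z$. If $(L,C,\alpha)$ is a certificate for $A,B$ in $G$, then $(L\cap V_0,C,\alpha)$ is one in $H$, and $\kappa_H(A,B)=\kappa_G(A,B)$.
\end{lemma}
\begin{proof}
The bound on $|V_0|$ follows from $\sum_vd_v\le t^2$. Every vertex $w\notin V_0$ has $R_w=Y_w$, so the inclusions along a path give $R_v\subseteq Y_u$ for each arc $uv$ of $H$. The vertices of $V_0$ on a path of $G$ between terminals form a path of $H$, whence $\kappa_H\ge\kappa_G$. Since $C\subseteq V_0$, the pair $(L\cap V_0,C)$ is closed in $H$, and the last claim follows.
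\end{proof}

\subsection{Long Arcs}\label{sec:long}

In this subsection we solve the following problem.

\problemdefn{Long Arc Reduction}{A digraph $H$ with terminals $Z$ and a labeling.}{A spanning subgraph $D$ with $\cO(t^{5/2})$ long arcs, such that $\kappa_D(A,B)=\kappa_H(A,B)$ for all $A,B\subseteq Z$.}

The linear algebra in this step serves only to select arcs. It is not stored, so we may use large numbers. We call a weighting over $\Q$ {\em generic} if all admissible submatrices are nonsingular.

Let $D$ be the current subgraph of $H$. For an integer threshold $\theta$, partition the vertices into
\[
V^+=\{v:\dim R_v\ge\theta\},\qquad V^-=\{v:\dim Y_v<\theta\},\qquad S_\theta=\{v:\dim R_v<\theta\le\dim Y_v\}.
\]
No arc goes from $V^-$ to $V^+$, because $R_v\subseteq Y_u$ for every arc $uv$. Let $F$ be the set of arcs of $D$ from $V^+\cup S_\theta$ to $S_\theta\cup V^-$. We attach two vectors to each of them.

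First, let $D_1$ be the digraph on $V^+\cup S_\theta$ formed by the arcs of $D$ with head in $V^+$. It contains no arc of $F$. Put $Z_1=(Z\cap V^+)\cup S_\theta$. For a generic weighting $W_1$ of $D_1$, let $h_u\in\Q^{Z_1}$ be row $u$ of $(I-W_1)^{-1}$, restricted to the columns $Z_1$.

Second, let $W$ be a generic weighting of $D$ and $\lambda$ an indeterminate. Let $b_v\in\Q(\lambda)^Z$ be column $v$ of $(I-\lambda W)^{-1}$, restricted to the rows $Z$. Then
\begin{equation}\label{eq:b}
b_u=e_u+\lambda\sum_{uv\in E(D)}W[v,u]\,b_v,
\end{equation}
where $e_u$ is the unit vector of $u$ if $u\in Z$, and is zero otherwise. For $f\in\Q(\lambda)$, we write $\ord f$ for its order of vanishing at $\lambda=0$, with $\ord 0=\infty$.

\begin{redr}[Threshold]\label{rr:threshold}
Choose $F'\subseteq F$ such that the tensors $h_u\otimes b_v$, $uv\in F'$, are independent over $\Q(\lambda)$, and every $h_u\otimes b_v$ with $uv\in F$ is a combination of them with coefficients of nonnegative order. Delete the arcs of $F\setminus F'$.
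\end{redr}

The tensors lie in a space of dimension $t|Z_1|$, so $|F'|\le t(t+|S_\theta|)$. The set $F'$ can be found in polynomial time. Multiply all tensors by $\det(I-\lambda W)$, so that their entries are polynomials of degree at most $n=|V(D)|$. Take any basis, and fix a set of coordinates on which its determinant is nonzero. While some tensor has a coefficient of negative order, exchange it for the corresponding basis element. By Cramer's rule, each exchange lowers the order of the determinant, which is an integer between $0$ and $n|F'|$.

\begin{lemma}\label{lem:threshold}
Reduction Rule~\ref{rr:threshold} is safe: the resulting digraph $D'$ satisfies $\kappa_{D'}(A,B)=\kappa_D(A,B)$ for all $A,B\subseteq Z$.
\end{lemma}
\begin{proof}
Clearly $\kappa_{D'}\le\kappa_D$. Fix $A,B$, and let $(L,C)$ be the tight pair that Lemma~\ref{lem:tight} gives in $D'$. We must show that $\kappa_D(A,B)\le|C|$. Put
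\[
L_1=L\cap V(D_1),\qquad C_1=C\cap V^+,\qquad A_1=(A\cap V^+)\cup(L\cap S_\theta)\subseteq Z_1 .
\]

We claim that $(L_1,C_1)$ is tight for $A_1$ in $D_1$. It is closed, because all arcs of $D_1$ belong to $D'$ and have their heads in $V^+$. Let $u\in L_1$, and take disjoint paths of $D'$ that link $A$ onto $C\cup\{u\}$. Apart from their last vertices, these paths lie in $L$. Follow each path that ends in $C_1\cup\{u\}$ backwards, and stop on reaching a vertex of $S_\theta$ or the start of the path. A vertex of $V^+$ has all its in-neighbors in $V^+\cup S_\theta$. So the segments traversed are paths of $D_1$ that start in $A_1$, and the claim follows.

By Lemma~\ref{lem:signal}, there is now a vector $\gamma\in\Q^{Z_1}$ such that the rational numbers $x_u=\langle h_u,\gamma\rangle$ are nonzero exactly for $u\in L_1$.

Let $\beta\in\Q(\lambda)^Z$ be any vector supported in $B$ such that $y_v=\langle b_v,\beta\rangle$ is zero for all $v\in C$. We show that $y$ vanishes on $L$ as well. Suppose not, and choose $u\in L$ for which $m=\ord y_u$ is smallest. Since $u\notin B$, equation~\eqref{eq:b} gives an arc $uv$ of $D$ with $\ord y_v\le m-1$. Then $v\notin L\cup C$, so this arc is missing from $D'$. Hence $uv\in F$, and in particular $u\in L_1$ and $x_u\neq0$. Expand $h_u\otimes b_v$ in the chosen basis and pair it with $\gamma\otimes\beta$. We obtain
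\[
x_uy_v=\sum_{u'v'\in F'}c_{u'v'}\,x_{u'}\,y_{v'},\qquad\text{with all }\ord c_{u'v'}\ge0 .
\]
If $x_{u'}\ne0$, then $u'\in L$. As $u'v'$ is an arc of $D'$, we get $v'\in L\cup C$ and $\ord y_{v'}\ge m$. So the right side has order at least $m$, while the left side has order at most $m-1$. This is a contradiction.

Thus $y$ vanishes on $A\subseteq L\cup C$ for every such $\beta$. In other words, after restriction to the coordinates $B$, each $b_a$ with $a\in A$ lies in the span of the vectors $b_v$, $v\in C$. The matrix $(I-\lambda W)^{-1}[B,A]$ therefore has rank at most $|C|$. On the other hand, the admissible submatrices of $I-\lambda W$ are nonsingular, since they are so at $\lambda=1$. By the first part of Lemma~\ref{lem:signal}, the rank is at least $\kappa_D(A,B)$.
\end{proof}

\begin{lemma}\label{lem:long}
{\sc Long Arc Reduction} can be solved in randomized time polynomial in $|V(H)|$ and $\log(1/\delta)$. The output is always a spanning subgraph with $\cO(t^{5/2})$ long arcs, and it preserves all cut values with probability at least $1-\delta$.
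\end{lemma}
\begin{proof}
A vertex $v$ belongs to $S_\theta$ for exactly $d_v$ values $\theta\in\{1,\dots,t\}$. Hence some residue class $\Theta$ modulo $r$ in $\{1,\dots,t\}$ satisfies $\sum_{\theta\in\Theta}|S_\theta|\le t^2/r$. Apply Reduction Rule~\ref{rr:threshold} for each $\theta\in\Theta$ in turn.

If $uv$ is long, then $\dim R_v<\theta\le\dim Y_u$ for some $\theta\in\Theta$. If this arc is still present when $\theta$ is processed, then it belongs to $F$. So the number of surviving long arcs is at most
\[
\sum_{\theta\in\Theta}t\,(t+|S_\theta|)\le t^2\lceil t/r\rceil+t^3/r=\cO(t^{5/2}).
\]

We need at most $2t$ weightings, and each has at most $4^n$ admissible submatrices. Choose the weights independently from $\{1,\dots,\lceil2tn4^n/\delta\rceil\}$. By the Schwartz--Zippel lemma, all weightings are generic with probability at least $1-\delta$. If some $I-W_1$ happens to be singular, we delete all of $F$, which keeps the size bound.
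\end{proof}

\subsection{Short Arcs}\label{sec:short}

There may be far more than $t^{5/2}$ short arcs, and we do not store them.

\problemdefn{Short Arc Encoding}{A digraph $D$ on $n$ vertices with a labeling over $\F_p$.}{A circuit that accepts disjoint sets $L,C$ only if every short arc with tail in $L$ has its head in $L\cup C$, and that is likely to accept a given certificate.}

Form an undirected bipartite graph with two nodes for each vertex $v$: a {\em tail node} carrying the space $Y_v$, and a {\em head node} carrying the space $R_v$. Each short arc $uv$ joins the tail node of $u$ to the head node of $v$. Put $\ell=\lfloor\log_2(2n)\rfloor+1$ and $\rho=r\ell$.

\begin{lemma}\label{lem:balls}
In polynomial time, the edges of this graph can be partitioned into subgraphs, called {\em pieces}, that have at most $4n$ nodes in total. Moreover, each piece has a subspace $Q$ such that, for every space $X$ carried by one of its nodes, $X\cap Q$ has codimension at most $\rho$ in both $X$ and $Q$.
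\end{lemma}
\begin{proof}
Pick a node $q$ of the remaining graph, and let $B_j$ be the ball of radius $j$ around it in that graph. Take the least $j$ with $|B_{j+1}|\le2|B_j|$, so that $j\le\log_2(2n)$. The edges incident with $B_j$ form a piece on the nodes $B_{j+1}$. Delete $B_j$ and repeat. The total number of nodes in the pieces is at most twice the number of deleted nodes.

Let $Q$ be the space carried by $q$. Adjacent nodes carry nested spaces whose dimensions differ by less than $r$. So the intersection of the spaces along a path with at most $\ell$ edges has codimension at most $r\ell$ in the space at either end.
\end{proof}

Fix a piece. Let $U$ be the set of vertices whose tail nodes belong to it. For a head node $v$ of the piece, let $N(v)\subseteq U$ be its neighborhood in the piece. We construct a code $\mathcal X\subseteq\F_p^U$ as a sum of two parts.

\smallskip\noindent{\bf The part inside $Q$.}
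For each head node $v$, the functionals $a_u$ with $u\in N(v)$ vanish on $R_v$. Their restrictions to $Q$ therefore span a space of dimension at most $\rho$. Choose a basis among these restrictions, and express each of the others in this basis. This gives linear equations on $\F_p^U$, each with at most $\rho+1$ terms. Collect the equations for all $v$, and keep a maximal independent subfamily. At most $|U|$ equations remain. Their solution space $\mathcal X_0$ contains $(a_u(q))_{u\in U}$ for every $q\in Q$, and its restriction to each $N(v)$ has dimension at most $\rho$.

\smallskip\noindent{\bf The part outside $Q$.}
Fix a linear projection $\alpha\mapsto\alpha^0$ of $\F_p^Z$ onto $Q$. Let $\pi:\F_p^Z\to\F_p^{\rho+1}$ be a uniformly random linear map that vanishes on $Q$. Call $\pi$ {\em good on} a subspace $X$ if $X\cap\ker\pi\subseteq Q$. For each $u\in U$, choose a linear functional $g_u$ on $\F_p^{\rho+1}$ uniformly at random, subject to
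\begin{equation}\label{eq:g}
a_u(y^0)+g_u(\pi y)=0\qquad\text{for all }y\in Y_u .
\end{equation}
This is possible if $\pi$ is good on $Y_u$, since then $y\in Y_u$ and $\pi y=0$ imply $a_u(y^0)=a_u(y)=0$. If $\pi$ is not good on $Y_u$, set $g_u=0$. Finally, define
\[
\mathcal X=\bigl\{(\xi_u+g_u(\zeta))_{u\in U}\ :\ \xi\in\mathcal X_0,\ \zeta\in\F_p^{\rho+1}\bigr\}.
\]

The restriction of $\mathcal X$ to each $N(v)$ has dimension at most $2\rho+1$. So we can choose $N'(v)\subseteq N(v)$, of size at most $2\rho+1$, such that every word of $\mathcal X$ that vanishes on $N'(v)$ also vanishes on $N(v)$. The pair $(L,C)$ {\em passes the test} of the piece if
\begin{enumerate}
\item some word of $\mathcal X$ has support exactly $L\cap U$, and
\item $N'(v)\cap L=\emptyset$ for every head node $v$ of the piece with $v\notin L\cup C$.
\end{enumerate}

\begin{lemma}\label{lem:short}
The tests of all pieces can be performed by a nondeterministic circuit of size $\cO(nr\log n\log^2p)$. If $(L,C)$ passes all tests, then every short arc with tail in $L$ has its head in $L\cup C$. If $(L,C)$ is a fixed closed pair, and some $\alpha$ satisfies $a_u(\alpha)\neq0$ for $u\in L$ and $\alpha\in Y_u$ for $u\notin L$, then $(L,C)$ passes all tests with probability at least $1-12n/p$.
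\end{lemma}
\begin{proof}
For each piece, the circuit guesses $\xi$ and $\zeta$, checks the equations of $\mathcal X_0$, evaluates the functionals $g_u$, and checks the two conditions. This takes $\cO(\rho)$ field operations per node, each of which needs $\cO(\log^2p)$ gates.

Suppose that the test of a piece is passed with the word $x$, and let $v\notin L\cup C$ be a head node. Then $x$ vanishes on $N'(v)$, and hence on $N(v)$. So $N(v)\cap L=\emptyset$, which proves the second claim.

For the last claim, condition 2 holds because $(L,C)$ is closed. For condition 1, consider the linear forms $x_u(\eta)=a_u(\eta^0)+g_u(\pi\eta)$ on $\F_p^Z$. The vector $(x_u(\alpha))_{u\in U}$ is a word of $\mathcal X$. Fix $u\in U$, and let $X$ be the span of $Y_u$ and $\alpha$. The space $(X+Q)/Q$ has dimension at most $\rho+1$, so it has at most $2p^\rho$ one-dimensional subspaces. Each is mapped to zero with probability $p^{-\rho-1}$. Thus $\pi$ is good on $X$ with probability at least $1-2/p$. Assume that it is. There are three cases.
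\begin{itemize}
\item If $u\notin L$, then $\alpha\in Y_u$, and $x_u(\alpha)=0$ by~\eqref{eq:g}.
\item If $u\in L$ and $\alpha=y+q$ with $y\in Y_u$ and $q\in Q$, then $x_u(\alpha)=x_u(q)=a_u(q)=a_u(\alpha)\ne0$.
\item If $u\in L$ and $\alpha\notin Y_u+Q$, then $\pi\alpha\notin\pi(Y_u)$. Hence $g_u(\pi\alpha)$ is uniformly distributed, and $x_u(\alpha)=0$ with probability $1/p$.
\end{itemize}
So each tail node causes failure with probability at most $3/p$. The pieces have at most $4n$ nodes in total.
\end{proof}

\subsection{The Kernels}\label{sec:kernels}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Apply Lemma~\ref{lem:label} and Reduction Rule~\ref{rr:bypass} to $G$, and then apply both once more to the result. The purpose of the second round is to make the prime $p$ polynomial in $t$. We obtain a labeled digraph $H$ with $n\le t^2+t$ vertices, where $p\ge100n^2$ and $\kappa_H\ge\kappa_G$. Compute $D$ by Lemma~\ref{lem:long}, and construct the tests of Section~\ref{sec:short} for $D$.

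The circuit $\Gamma$ guesses disjoint sets $L,C\subseteq V(D)$. It checks that $A\subseteq L\cup C$, $L\cap B=\emptyset$ and $|C|\le c$. It checks directly that every long arc of $D$ with tail in $L$ has its head in $L\cup C$. Finally, it runs the tests of all pieces. Its size is $\cO(t^{5/2}\log^3t)$.

If $\Gamma$ accepts, then $(L,C)$ is closed for $A$ in $D$, and so $\kappa_D(A,B)\le c$. With probability at least $1-\delta$ we have $\kappa_D=\kappa_H\ge\kappa_G$ on all pairs, which proves the first assertion.

Now fix a triple with $\kappa_G(A,B)\le c$. By Lemmata~\ref{lem:label} and~\ref{lem:bypass}, with probability at least $0.94$ the digraph $H$ has a certificate $(L,C,\alpha)$ with $|C|=\kappa_G(A,B)$. The pair $(L,C)$ remains closed in the subgraph $D$. By Lemma~\ref{lem:short}, it fails a test with probability at most $12n/p\le0.12$. This proves the second assertion.
\end{proof}

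We turn to Theorem~\ref{thm:main}. Let $X$ be an odd cycle transversal of an undirected graph $G$, and fix a bipartition of $G-X$ into sides $0$ and $1$. The {\em split graph} $G_X$ is obtained from $G-X$ by adding, for each $x\in X$ and $j\in\{0,1\}$, a vertex $x^j$ on side $j$. It is adjacent to the neighbors of $x$ on side $1-j$. We regard each edge as two opposite arcs, and let $Z$ be the set of added vertices.

A {\em pattern} $\chi$ consists of a set $X_\chi\subseteq X$ and a proper coloring of $G[X\setminus X_\chi]$ by $\{0,1\}$. Let $A_\chi$ and $B_\chi$ both contain the two copies of every $x\in X_\chi$. For every other $x\in X$, put $x^{\chi(x)}$ in $A_\chi$ and $x^{1-\chi(x)}$ in $B_\chi$. The next lemma is the reduction of Reed, Smith and Vetta~\cite{RSV}.

\begin{lemma}\label{lem:rsv}
The minimum size of an odd cycle transversal of $G$ equals $\min_\chi\bigl(\kappa_{G_X}(A_\chi,B_\chi)-|X_\chi|\bigr)$. Moreover, any set $C$ meeting all paths from $A_\chi$ to $B_\chi$ gives an odd cycle transversal of size at most $|C|-|X_\chi|$ inside $X\cup(C\setminus Z)$.
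\end{lemma}
\begin{proof}
Given $C$, let $T$ arise from it by replacing each copy with its original. As $C$ contains both copies of every vertex of $X_\chi$, we have $|T|\le|C|-|X_\chi|$. Color a vertex of $G_X-C$ by its side if it is reachable from $A_\chi\setminus C$ in $G_X-C$, and by the other side if not. This coloring is proper, and both copies of each $x\in X\setminus T$ receive the color $\chi(x)$. Hence $G-T$ is bipartite.

Conversely, a proper $2$-coloring of $G-T$ defines a pattern with $X_\chi=X\cap T$. Let $C$ consist of $T\setminus X$ and both copies of each vertex of $X_\chi$. Give the remaining copies the colors of their originals. The sum of color and side modulo $2$ is constant along the edges of $G_X-C$. It is $0$ on $A_\chi\setminus C$ and $1$ on $B_\chi\setminus C$. So $\kappa_{G_X}(A_\chi,B_\chi)\le|C|=|T|+|X_\chi|$.
\end{proof}

We also use two known algorithms for \oct. It can be solved in time $4^kn^{\cO(1)}$~\cite{RSV}, and it has a polynomial-time $\cO(\log n)$-approximation~\cite{GVY}.

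\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each problem we build a circuit of size $\tilde{\cO}(k^{5/2})$. It is satisfiable with probability at least $1/2$ on a yes-instance, and with probability at most $\delta$ on a no-instance. This suffices. Take the disjunction of $s=\lceil\log_2(1/\varepsilon)\rceil$ independent circuits, with $\delta=\varepsilon/s$. The standard reductions through {\sc 3-SAT} turn it into an instance of {\sc Vertex Cover} with linearly many vertices and edges, in which the whole vertex set serves as an odd cycle transversal. Adding, for each edge, a new vertex adjacent to both ends gives an equivalent instance of \oct.

\smallskip\noindent{\em Odd Cycle Transversal.}
If $k\le\log n$, we solve the instance in polynomial time. Otherwise, the approximation algorithm either refutes the instance or gives a transversal $X$ of size $\cO(k\log n)=\cO(k^2)$. Apply Lemma~\ref{lem:label} to $(G_X,Z)$, and let $K=X\cup(V_0\setminus Z)$. Then $|K|=\cO(k^4)$. By Lemma~\ref{lem:rsv}, applied to an optimal pattern, $K$ contains a minimum transversal with probability at least $0.97$.

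Build a graph $G'$ on $K$ and some new vertices by considering the walks of $G$ with no internal vertex in $K$. Join distinct $u,v\in K$ by an edge if there is such a walk of odd length between them, and by a new path of length two if there is one of even length. Attach a new triangle to $u$ if there is such a closed walk of odd length at $u$. Every odd closed walk of $G$ meets $X\subseteq K$. So a subset of $K$ is a transversal of $G$ if and only if it is one of $G'$. A new vertex in a transversal of $G'$ can be replaced by a neighbor in $K$. Hence the optimum of $G'$ is never smaller than that of $G$, and the two are equal with probability at least $0.97$.

The graph $G'$ has $\cO(k^8)$ vertices. A second run of the approximation algorithm either refutes $(G',k)$ or gives a transversal $X'$ of size $\cO(k\log k)$. Apply Theorem~\ref{thm:circuit} to the split graph of $G'$ and $X'$, with $t=2|X'|$. Our circuit guesses a pattern $\chi$, checks its coloring with $\cO(t^2)$ gates, and runs $\Gamma$ on $(A_\chi,B_\chi,\min\{t,k+|X_\chi|\})$. The two probability bounds follow from Lemma~\ref{lem:rsv}.

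\smallskip\noindent{\em Vertex Cover.}
Let $X$ be the given transversal, with $|X|=k$, and write $\tau$ for the vertex cover number. For an independent set $J\subseteq X$, let $G_J$ be $G_X$ without the copies of the vertices in $X\setminus J$. Then
\[
\tau(G)=\min_J\bigl(|X\setminus J|+\tau(G_J)\bigr).
\]
Indeed, a cover of $G_J$ gives a cover of $G$ after we replace copies by originals and add $X\setminus J$. Conversely, if $T$ covers $G$, then $T\setminus X$ covers $G_{X\setminus T}$.

Let $M$ be a maximum matching of $G-X$. In $G_X$, orient the edges of $M$ from side $1$ to side $0$, and all other edges from side $0$ to side $1$. Add a set $A_0$ of $2k$ vertices with arcs to all unmatched vertices of $G-X$ on side $0$. Add a set $B_0$ of $2k$ vertices with arcs from all unmatched vertices of $G-X$ on side $1$. Put $A_J=A_0\cup\{x^0:x\in J\}$ and $B_J=B_0\cup\{x^1:x\in J\}$.

No copy is an internal vertex of a directed path. So the paths from $A_J$ to $B_J$, with any ends in $A_0\cup B_0$ removed, are the $M$-augmenting paths of $G_J$. A maximum matching of $G_J$ has at most $|M|+2k$ edges. By K\H{o}nig's theorem, it follows that $\tau(G_J)=|M|+\kappa(A_J,B_J)$.

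Apply Theorem~\ref{thm:circuit} to this digraph, with the $t=6k$ terminals $Z\cup A_0\cup B_0$. Let $h$ be the budget of the instance. We may assume that $0\le h-|M|\le k$, since $|M|\le\tau(G)\le|M|+k$. Our circuit guesses an independent set $J\subseteq X$, checks that $c=h-|M|-|X\setminus J|$ is nonnegative, and runs $\Gamma$ on $(A_J,B_J,c)$.
\end{proof}

\section{Conclusion}

We have shown that upper bounds on the minimum cuts between subsets of $t$ terminals can be certified by a circuit of size $\tilde{\cO}(t^{5/2})$. This gives randomized kernels of size $\tilde{\cO}(k^{5/2})$ for \oct{} and for {\sc Vertex Cover} parameterized by an odd cycle transversal. The error is two-sided, and the parameter of the output may be as large as its size.

The result does not determine the optimal exponent. Long arcs cost $\cO(t^3/r)$ and short arcs cost $\tilde{\cO}(t^2r)$, so a further improvement has to break this trade-off. Nor does it cover {\sc Vertex Cover Above LP} itself. Both of our problems reduce to it, but we do not know how to express it through cuts between only $\tilde{\cO}(k)$ terminals. We leave two questions open. Does \oct{} have a compression of size $k^{2+o(1)}$? Does {\sc Vertex Cover Above LP} have one of size $\tilde{\cO}(k^{5/2})$?

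\begin{thebibliography}{99}
\bibitem{Awe} B. Awerbuch. Complexity of network synchronization. {\em J. ACM} 32(4), 1985.
\bibitem{DvM} H. Dell and D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. {\em J. ACM} 61(4), 2014.
\bibitem{GVY} N. Garg, V. V. Vazirani and M. Yannakakis. Multiway cuts in directed and node weighted graphs. {\em ICALP}, 1994.
\bibitem{HLW} Z. He, J. Li and M. Wahlstr\"om. Near-linear-time, optimal vertex cut sparsifiers in directed acyclic graphs. {\em ESA}, 2021.
\bibitem{IQS} G. Ivanyos, Y. Qiao and K. V. Subrahmanyam. Constructive non-commutative rank computation is in deterministic polynomial time. {\em Comput. Complexity} 27(4), 2018. arXiv:1512.03531.
\bibitem{KK} T. Koana and S. Kumabe. A deterministic polynomial kernel for Odd Cycle Transversal. arXiv:2609.29141, 2026.
\bibitem{KW14} S. Kratsch and M. Wahlstr\"om. Compression via matroids: a randomized polynomial kernel for Odd Cycle Transversal. {\em ACM Trans. Algorithms} 10(4), 2014.
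\bibitem{KW20} S. Kratsch and M. Wahlstr\"om. Representative sets and irrelevant vertices: new tools for kernelization. {\em J. ACM} 67(3), 2020.
\bibitem{Lov} L. Lov\'asz. Flats in matroids and geometric graphs. In {\em Combinatorial Surveys}, Academic Press, 1977.
\bibitem{Marx} D. Marx. A parameterized view on matroid optimization problems. {\em Theoret. Comput. Sci.} 410(44), 2009.
\bibitem{MPSZ} S. M. Meesum, F. Panolan, S. Saurabh and M. Zehavi. Rank Vertex Cover as a natural problem for algebraic compression. arXiv preprint, 2017.
\bibitem{RSV} B. Reed, K. Smith and A. Vetta. Finding odd cycle transversals. {\em Oper. Res. Lett.} 32(4), 2004.
\bibitem{SX} Z. Sheng and M. Xiao. Polynomial-size multicut-mimicking networks and polynomial kernels for Edge Multiway Cut and Edge Multicut. arXiv:2612.22821, 2026.
\end{thebibliography}

\end{document}
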